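# Large width without long patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duron, Mählmann and Toruńczyk asked whether every pattern-free class of graphs has bounded rank-width. We show that the answer is no: for every $d\ge2$ some pattern-free class of bipartite graphs has rank-width growing at least like $n^{1-1/d}$. The same lower bound holds for tree-width in permutation classes without the long path property, so that property does not characterize unbounded tree-width. For permutations we also prove that every class without long paths has tree-width $O(n^{1-\varepsilon})$ for some $\varepsilon>0$. The main tool is the average of an indiscernible sequence.

## Annotated Content

**§1 Indiscernible arrays and averages**

[We order $\mathbb N^d$ so that dyadic cubes are convex, and attach to a monotone sequence its average, a chain of cubes. A connected family of such sequences contains boundedly many perpendicular ones.]

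**§2 Pattern-free graphs of large rank-width**

[We superpose the grid and this order. The resulting graphs answer the question above (Theorem 2.5).]

**§3 Permutation classes without long paths**

[Two shifted copies of the order give permutations of large tree-width and no long paths (Theorem 3.4).]

**§4 The exponent is always below one**

[Without long paths, few short paths can cross an annulus. Iterating this over all scales bounds the tree-width (Theorem 4.6).]

**§5 Concluding remarks**

## §1 Indiscernible arrays and averages

Patterns were introduced by Brignall and Cocks [BC] in their study of minimal classes of unbounded clique-width. Mählmann [Mä] used special cases to characterize bounded shrub-depth. Duron, Mählmann and Toruńczyk [DMT] proved that hereditary 2-well-quasi-ordered graph classes have bounded clique-width. Together with [DL], this settled a conjecture of Pouzet for graphs. Their proof uses well-quasi-ordering twice, first to exclude patterns and then to finish. They ask whether excluding patterns already suffices.

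For permutation classes the corresponding notion is the long path property of Jelínek, Opler and Pekárek [JOP1], [JOP2]. They show that it forces tree-width $\Omega(\sqrt n)$. Whether unbounded tree-width forces long paths has, to our knowledge, remained open.

We take our method from [Sh, §1, §4]. There an indiscernible sequence is studied through its average type, and one bounds the number of pairwise perpendicular sequences that can all be tied to a given one. A wide pattern yields a path of indiscernible sequences in which only neighbours interact. We shall show that averages leave no room for a long such path. No theorem of [Sh] is needed.

**1.1 Definition** ([DMT]). An *$(m,r)$-pattern* in a graph consists of distinct vertices $a_{i,j}$, for $1\le i\le m$ and $1\le j\le r$, such that, writing $L_j=\{a_{i,j}:i\le m\}$:

- (a) each $L_j$ is a clique or an independent set;
- (b) if $|j-j'|>1$, then $L_j$ and $L_{j'}$ are fully adjacent or fully non-adjacent;
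- (c) for each $j<r$ there is ${\sim}\in\{=,\ne,<,\le,>,\ge\}$ such that $a_{i,j}$ is adjacent to $a_{i',j+1}$ iff $i\sim i'$.

A class is *pattern-free* if, for some $m$ and $r$, none of its members contains an $(m,r)$-pattern.

**1.2 Definition.** Fix a linear order and a linearly ordered index set with at least three elements.

1) A *layer* is a strictly monotone sequence $\mathbf a=\langle a_i\rangle$. Its *direction* is increasing or decreasing.

2) Two layers are *apart* if every term of one is below every term of the other.

3) Layers $\mathbf a,\mathbf b$ *interleave* if they have the same direction and, for $i<i'$, both $a_i,b_i$ come before both $a_{i'},b_{i'}$ in that direction.

4) A finite family of layers is *order-indiscernible* if, for any members $\mathbf a,\mathbf b$, the order relation between $a_i$ and $b_{i'}$ depends only on the order relation between $i$ and $i'$.

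Being apart plays the role of perpendicularity.

**1.3 Claim.** *In an order-indiscernible family, any two layers interleave or are apart, and interleaving is an equivalence relation.*

*Proof.* Name three indices $1<2<3$, and assume by symmetry that $\mathbf a$ increases. For $i\ne i'$ we have $a_i\ne b_{i'}$, since otherwise $a_1=b_3=a_2$ or $a_2=b_1=a_3$. Four cases remain.

- If $a_i<b_{i'}$ for all $i\neq i'$, then also $a_1<a_2<b_1$, so the layers are apart.
- If $a_i>b_{i'}$ for all $i\neq i'$, then also $a_2>a_1>b_2$, so they are apart.
- If, for $i\ne i'$, we have $a_i<b_{i'}$ exactly when $i>i'$, then $a_1>b_2>a_3$, which is impossible.
- If, for $i\ne i'$, we have $a_i<b_{i'}$ exactly when $i<i'$, then $b_1<a_2<b_3$, and the layers interleave.

If $\mathbf b$ interleaves with both $\mathbf a$ and $\mathbf c$, then $b_2$ lies between $a_1$ and $c_3$, and also between $c_1$ and $a_3$, in the common direction. So $\mathbf a,\mathbf c$ are not apart. $\square_{1.3}$

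**1.4 Context.** Fix $d\ge2$. Interlacing the binary digits of the coordinates gives a bijection $\mathbb N^d\to\mathbb N$. Let $\prec$ be the pullback of the usual order, the Z-order of [Mo].

The *cube of scale $s$ and address $z\in\mathbb N^d$* is $\prod_c[2^sz_c,\,2^s(z_c+1))$. Cubes are $\prec$-convex. A cube of scale $s+1$ is the union of $2^d$ cubes of scale $s$. Any two points lie in a smallest common cube.

Let $\mathfrak N$ be an $\aleph_1$-saturated elementary extension of $(\mathbb N,+,\cdot,<)$. The notions above are definable, so they extend to $\mathfrak N^d$, where scales may be nonstandard. For the rest of this section, layers are indexed by $\mathbb Z$ and lie in $(\mathfrak N^d,\prec)$.

**1.5 Definition.** 1) The *average* $\mathrm{Av}(\mathbf a)$ is the set of cubes containing $a_i$ for all large $i$. Let $\Sigma(\mathbf a)$ be the set of their scales.

2) Layers $\mathbf a,\mathbf b$ are *close* if $\|a_i-b_i\|_\infty\le1$ for all $i$.

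The average has at most one cube of each scale, and it is closed under passing to larger cubes.

**1.6 Claim.**

1) *If $Q\in\mathrm{Av}(\mathbf a)$ has scale $s$, then $s>0$ and some subcube of $Q$ of scale $s-1$ is in $\mathrm{Av}(\mathbf a)$.*

2) *Interleaving layers have the same average.*

3) *If $\mathbf a,\mathbf b$ are close, then $\Sigma(\mathbf a)=\Sigma(\mathbf b)$. At each of these scales, the addresses of their cubes differ by at most $1$ in each coordinate.*

4) *If $\mathbf a,\mathbf b$ have the same direction and are apart, then $\mathrm{Av}(\mathbf a)\ne\mathrm{Av}(\mathbf b)$.*

*Proof.* By convexity, if a final segment of a layer is covered by finitely many cubes, then one of them contains a final segment. This gives (1), because a cube of scale $0$ is a single point. It also gives (3): use the at most $3^d$ cubes equal or next to a cube of $\mathrm{Av}(\mathbf a)$. For (2), note that $b_i$ lies between $a_{i-1}$ and $a_{i+1}$.

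4) By symmetry, assume both layers increase and $\mathbf a$ lies below $\mathbf b$. Suppose the averages agree.

Fix $i$, and let $Q$ be the smallest cube containing $a_i$ and $b_0$. It contains all later terms of $\mathbf a$, so it is in the average. Let $Q'$ be the subcube given by (1). It contains final segments of both layers, hence every $b_{i'}$ with $i'\ge0$. By minimality of $Q$ it omits $a_i$, and so it omits all earlier terms of $\mathbf a$.

Thus the following countable set of conditions on a cube is finitely satisfiable: it contains $b_{i'}$ for each $i'\ge0$, and it omits $a_i$ for each $i$. By saturation some cube satisfies them all. That cube lies in $\mathrm{Av}(\mathbf b)\setminus\mathrm{Av}(\mathbf a)$, a contradiction. $\square_{1.6}$

**1.7 Conclusion.** *Suppose a finite order-indiscernible family of layers is connected under the relation "interleaving or close". Then it has at most $2^{d+1}$ interleaving classes.*

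*Proof.* Let the family have $p$ members, and choose a standard $t$ with $2^t\ge p$. By 1.6(2),(3), all members have the same set $\Sigma$ of scales.

Let $s\in\Sigma$. Then $s-t\in\Sigma$ by 1.6(1). By connectedness, the addresses at scale $s-t$ differ by less than $p$ in each coordinate. Dividing by $2^t$ and rounding down, the addresses at scale $s$ differ by at most $1$ in each coordinate. So at most $2^d$ cubes occur at scale $s$.

Two averages that differ at one scale differ at every smaller scale of $\Sigma$. Hence finitely many distinct averages can be separated at a single scale, and there are at most $2^d$ averages. By 1.3 and 1.6(4), the average and the direction determine the interleaving class. $\square_{1.7}$

**1.8 Remark.** We obtain such families in the usual way. Suppose there are arbitrarily long finite sequences of $r$-tuples from $\mathbb N^d$ whose terms and increasing pairs satisfy fixed definable conditions. By Ramsey's theorem and saturation, $\mathfrak N$ contains a $\mathbb Z$-indexed indiscernible sequence satisfying the same conditions.

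## §2 Pattern-free graphs of large rank-width

The grid has large width, but it is full of patterns. We destroy them by making the order $\prec$ visible, and then check that the width survives.

Recall that the *cut-rank* of a vertex set $U$ is the rank over $\mathbb F_2$ of the adjacency matrix between $U$ and its complement. Each edge of a subcubic tree whose leaves are the vertices defines a cut. The *rank-width* is the minimum, over these trees, of the largest cut-rank. It is bounded on a class iff clique-width is bounded [OS].

**2.1 Definition.** A point of $\mathbb N^d$ is *even* or *odd* according to its coordinate sum. A *grid edge* joins two points at $\ell_1$-distance $1$.

Let $G_d$ be the bipartite graph on $\mathbb N^d$ in which an even $u$ and an odd $v$ are adjacent iff exactly one of the following holds:

- (a) $u\prec v$;
- (b) $uv$ is a grid edge.

Let $\mathcal G_d$ be the class of finite induced subgraphs of $G_d$.

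**2.2 Claim.** *If $r>2^d(2^{d+2}+1)$, then for some $m$ the graph $G_d$ has no $(m,r)$-pattern.*

*Proof.* Suppose not. There are finitely many choices for the relations in 1.1. So 1.8 gives an indiscernible sequence $\langle(a_{i,1},\dots,a_{i,r}):i\in\mathbb Z\rangle$ in $\mathfrak N$ satisfying 1.1(a)–(c).

The sequences $\mathbf a_j=\langle a_{i,j}:i\in\mathbb Z\rangle$ form an order-indiscernible family of layers. Each has constant parity, and the parities alternate with $j$. Since the grid has finite degree, no grid edge joins $a_{i,j}$ to $a_{i',j'}$ when $i\ne i'$. We have:

$(*)_1$ Interleaving layers of opposite parity are consecutive.

[Why? Adjacency between $a_{i,j}$ and $a_{i',j'}$ has different truth values for $i<i'$ and for $i>i'$. Apply 1.1(b).]

$(*)_2$ If $\mathbf a_j,\mathbf a_{j+1}$ are apart, then $a_{i,j}a_{i,j+1}$ is a grid edge for every $i$.

[Why? Otherwise adjacency between the two layers is constant, contrary to 1.1(c).]

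By $(*)_2$ the family is connected in the sense of 1.7. So it has at most $2^{d+1}$ interleaving classes.

Call $j<r$ an *inner step* if $\mathbf a_j,\mathbf a_{j+1}$ interleave, and an *outer step* otherwise. If $j$ is inner, then by $(*)_1$ the only other layers that can lie in its class are $\mathbf a_{j-1}$ and $\mathbf a_{j+2}$. These have opposite parity and are not consecutive, so at most one of them does. Each class therefore accounts for at most two inner steps, and there are at most $2^{d+2}$ inner steps.

If $j$ is outer, infinitely many points lie $\prec$-between $a_{0,j}$ and $a_{0,j+1}$. These two points therefore lie in different cubes of scale $1$. So the grid edge joining them switches one coordinate between $2t-1$ and $2t$, for some $t$. Along a run of consecutive outer steps, each coordinate thus takes at most two values. The points $a_{0,j}$ are distinct, so a run covers at most $2^d$ layers.

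Hence $r\le2^d(2^{d+2}+1)$, a contradiction. $\square_{2.2}$

For $N=2^k$ put $V_N=\{0,\dots,N-1\}^d$ and $n=N^d$. Call $U\subseteq V_N$ *balanced* if $n/3\le|U|\le2n/3$.

**2.3 Claim.** *If $U$ is balanced, at least $\frac29N^{d-1}$ grid edges join $U$ to $V_N\setminus U$.*

*Proof.* Join each $u\in U$ to each $v\in V_N\setminus U$ by correcting the coordinates in order. An edge in direction $c$ on this path determines $v_1,\dots,v_{c-1}$ and $u_{c+1},\dots,u_d$. So it lies on at most $N^{d+1}$ of the paths. There are at least $\frac29N^{2d}$ paths, and each crosses the cut. $\square_{2.3}$

**2.4 Claim.** *Let $M=H+S$ over $\mathbb F_2$. Suppose the supports of the rows of $H$ are nested, and $S$ has $e$ ones, at most $\Delta$ in each row and column. Then, with $\rho=\operatorname{rank}M$,*
$$\frac e{2\Delta^2}\le\rho+(\Delta+1)\big((2\Delta+1)\rho+1\big).$$

*Proof.* Choose ones of $S$ greedily so that they form an identity submatrix. Each choice excludes at most $2\Delta^2$ ones. Thus $e/(2\Delta^2)\le\operatorname{rank}S\le\rho+t$, where $t=\operatorname{rank}H$.

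By nestedness there are rows $u_1,\dots,u_t$ and columns $v_1,\dots,v_t$ with $H(u_i,v_j)=1$ iff $i\le j$. Form $\lfloor t/(\Delta+1)\rfloor$ disjoint blocks of $\Delta+1$ consecutive indices. From each block take the first row, together with a column of the block where $S$ vanishes on that row.

Say that two of these pairs conflict if $S$ has a one in the row of one and the column of the other. Each pair conflicts with at most $2\Delta$ others. So a proportion at least $1/(2\Delta+1)$ of the pairs is conflict-free. On these rows and columns $M=H$ is unitriangular. Therefore $\lfloor t/(\Delta+1)\rfloor\le(2\Delta+1)\rho$. $\square_{2.4}$

**2.5 Theorem.** *For each $d\ge2$, the hereditary class $\mathcal G_d$ is pattern-free and contains, for $n=2^{dk}$, graphs on $n$ vertices of rank-width $\Omega(n^{1-1/d})$. In particular, pattern-free classes need not have bounded rank-width or bounded clique-width.*

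*Proof.* Pattern-freeness is 2.2. Every subcubic tree with leaf set $V_N$ has an edge defining a balanced cut $U$. By 2.3, at least $N^{d-1}/9$ grid edges leaving $U$ have their end in $U$ of one and the same parity.

Restrict the cut matrix to the rows of that parity and the columns of the other parity. By 2.1 this submatrix is $H+S$ as in 2.4, with $\Delta=2d$ and $e\ge N^{d-1}/9$. So its rank is $\Omega(N^{d-1})$. $\square_{2.5}$

## §3 Permutation classes without long paths

A permutation is a finite set with two linear orders, *position* and *value*. A *class* is closed under isomorphism and substructures. The *incidence graph* joins two points that are consecutive in either order, and $\mathrm{tw}(\pi)$ is its tree-width. We first translate the long path property into the language of §1.

**3.1 Definition.** 1) Let $M$ be a matrix whose cells are labelled increasing, decreasing or empty. Then $\mathrm{Grid}(M)$ is the class of permutations whose plots can be cut by horizontal and vertical lines into cells of the prescribed kinds.

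2) The *cell graph* of $M$ joins two nonempty cells that share a row or column and have no nonempty cell between them.

3) A class has the *long path property* if it contains classes $\mathrm{Grid}(M)$ whose cell graphs are arbitrarily long paths.

4) An *array of width $m$* in a permutation is a family of pairwise disjoint sequences of length $m\geq3$, which is an order-indiscernible family of layers in each of the two orders. Two of its layers are *linked* if they interleave in at least one order. An *$(m,r)$-path* is an array of $r$ layers in which exactly the consecutive layers are linked.

**3.2 Claim.** 1) *Suppose the cell graph of $M$ is a path. Then $\mathrm{Grid}(M)$ contains arrays of every width with one layer per nonempty cell, in which two layers interleave in position iff they share a column, and in value iff they share a row.*

2) *If a class lacks the long path property, then for some $m,r\ge3$ none of its members contains an $(m,r)$-path.*

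*Proof.* 1) Let $M$ have $p$ nonempty cells and $h$ nonempty lines, where a line is a row or a column. The cell graph has $2p-h=p-1$ edges. So the connected bipartite graph with lines as vertices and nonempty cells as edges is a tree.

We can therefore give the lines signs $\pm1$ so that a cell is increasing iff its two lines have the same sign. Fix $0<\eta_1<\dots<\eta_p<1$. If the $j$-th cell lies in column $x$ and row $y$, with signs $\epsilon$ and $\epsilon'$, use the points
$$\Big(x+\epsilon\,\frac{i+\eta_j}{2m+2},\ \ y+\epsilon'\,\frac{i+\eta_j}{2m+2}\Big),\qquad 1\le i\le m.$$

2) Consider an $(m,r)$-path with $r\ge3$. By 1.3, no two layers interleave in both orders, and no three interleave in one order. Take the interleaving classes in position as columns and those in value as rows. Label the cell of a layer increasing iff the layer has the same direction in both orders. This gives a matrix $M$ whose cell graph is a path on $r$ cells. Each line carries the common direction of its layers.

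Let $\sigma\in\mathrm{Grid}(M)$ have at most $m$ points, and fix a gridding. Order the points in each line according to the direction of that line. The two orders on a cell agree. Going along the path, each new line meets the earlier ones in just one cell, so these orders have a common linear extension. Send the $i$-th point of this extension to the $i$-th term of the layer of its cell. This embeds $\sigma$ in the array.

For fixed $r$ there are finitely many such $M$. So if the class has $(m,r)$-paths for all $m$, it contains one such $\mathrm{Grid}(M)$. This cannot happen for every $r$. $\square_{3.2}$

**3.3 Definition.** Let $\mathbf 1=(1,\dots,1)$. Let $\pi_N$ be the permutation on $V_N$ with position order $\prec$, in which $u$ has smaller value than $v$ iff $u+\mathbf 1\prec v+\mathbf 1$. Let $\mathcal P_d$ be the class generated by the $\pi_N$.

**3.4 Theorem.** *The class $\mathcal P_d$ lacks the long path property, and $\mathrm{tw}(\pi_N)=\Omega(n^{1-1/d})$, where $n=N^d$ is the length of $\pi_N$.*

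*Proof.* Suppose $\mathrm{Grid}(M)\subseteq\mathcal P_d$ and the cell graph of $M$ is a path on $p$ cells. Apply 1.8 to the arrays of 3.2(1). We obtain layers $\mathbf a_1,\dots,\mathbf a_p$ in $\mathfrak N^d$ which, together with their translates $\mathbf a_j+\mathbf 1$, form an order-indiscernible family.

Each layer is close to its translate. Two layers $\mathbf a_j$ interleave iff their cells share a column. Two translates interleave iff their cells share a row. So the family is connected. By 1.7, $M$ has at most $2^{d+1}$ nonempty columns and at most $2^{d+1}$ nonempty rows. Hence $p\le4^{d+1}$.

For the lower bound, call $Q\cap V_N$ and $(Q-\mathbf 1)\cap V_N$ *blocks*, where $Q$ ranges over the cubes of scale $1$. Each block is an interval in one of the two orders, so it is connected in the incidence graph. Every grid edge lies inside a block. Every point lies in at most two blocks, and a block contains at most $d2^{d-1}$ grid edges.

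Let $w=\mathrm{tw}(\pi_N)$. By the standard separator property of tree-width, there is a partition $V_N=A\cup S\cup B$ with $|S|\le w+1$ and $|A|,|B|\le2n/3$, such that no incidence edge joins $A$ to $B$. Choose a balanced $U$ with $A\subseteq U\subseteq A\cup S$. Every grid edge leaving $U$ lies in a block that meets $S$. By 2.3,
$$\tfrac29N^{d-1}\le d\,2^d(w+1).\qquad\square_{3.4}$$

## §4 The exponent is always below one

The exponents in 3.4 approach $1$. We now show that no single class without long paths reaches $1$.

The partitions in 4.3 are of the kind used in [GM] and [BGKTW]. The recursion in 4.5 is modelled on submultiplicativity arguments for combinatorial modulus, as in [BK]. Indiscernibility enters in 4.4.

**4.1 Hypothesis.** The class $\mathcal C$ lacks the long path property, $m$ and $r$ are as in 3.2(2), and $\pi\in\mathcal C$ has length $n\ge2$. All constants depend only on $\mathcal C$.

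**4.2 Fact.** 1) ([MT]) For every permutation $\sigma$ there is an integer $c\ge1$ such that every $p\times p$ zero-one matrix with more than $cp$ ones contains the matrix of $\sigma$, meaning that some submatrix has ones wherever the matrix of $\sigma$ does.

2) ([DJGT]) A graph of tree-width at least $4w$ has a set $W$ of $w$ vertices such that any disjoint $X,Y\subseteq W$ of equal size are joined by $|X|$ vertex-disjoint paths.

A *division* of $\pi$ partitions each of its two orders into intervals. Its *graph* has these intervals as vertices. A *cell edge* joins a position interval and a value interval that share a point. An *axis edge* joins consecutive intervals of the same order.

**4.3 Claim.** *There are a constant $\Delta$ and divisions with graphs $H_0,\dots,H_T$ such that:*

- (a) *all intervals of $H_0$ are singletons, and $H_T$ has two vertices;*
- (b) *each division arises from the previous one by merging disjoint pairs of consecutive intervals;*
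- (c) *each $H_t$ has maximum degree at most $\Delta$;*
- (d) *$T\le7\log_2n$.*

*Proof.* The class $\mathcal C$ omits some permutation $\sigma$. Take $c$ from 4.2(1). A division with at most $p$ intervals in each order then has at most $cp$ cell edges.

We maintain that each interval lies on at most $8c$ cell edges, so $\Delta=8c+2$ will do. Suppose the two orders currently have $p$ and $p'$ intervals, with $p\ge p'$ and $p\ge2$. Group the $p$ intervals into $\lfloor p/2\rfloor\ge p/3$ consecutive pairs. If all pairs were merged, at most $p/8$ of them would lie on more than $8c$ cell edges. Merge the others, of which there are at least $p/5$.

This does not increase the number of cell edges at any interval of the other order. The total number of intervals drops by at least a tenth, which gives (d). $\square_{4.3}$

For $s\le t$ there is a natural projection $H_s\to H_t$. It does not increase distances, and its fibres have at most $2^{t-s}$ elements. A ball of radius $R$ in $H_t$ has at most $(\Delta+1)^R$ vertices.

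A path in $H_s$ *leaves* $v\in H_t$ if its first vertex projects to $v$ and its last vertex projects to distance at least $r$ from $v$. Below, "disjoint" means vertex-disjoint.

**4.4 Claim.** *There is a constant $A_0\ge1$ such that, for all $s\le t$ and $v\in H_t$, at most $A_0$ disjoint paths in $H_s$ with at most $2r+1$ vertices each leave $v$.*

*Proof.* Take a very large family of such paths. By the pigeonhole principle, we may assume they all have the same projection to $H_t$, vertex by vertex.

An axis edge of $H_s$ whose ends have different projections is determined by those projections. Disjoint paths cannot share it. So every axis edge used projects to a single vertex.

The paths have their cell edges in the same places, say $k\ge1$ of them. For the $j$-th cell edge of the $i$-th path, choose a point $a_{i,j}$ common to its two intervals. These points are distinct. By Ramsey's theorem, we may keep $m$ paths for which the sequences $\mathbf a_j=\langle a_{i,j}\rangle_i$ form an array.

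$(*)_1$ The layers $\mathbf a_j$ and $\mathbf a_{j+1}$ are linked.

[Why? Between these two cell edges, the $i$-th path runs through consecutive intervals of one order. Their union is an interval containing $a_{i,j}$ and $a_{i,j+1}$. These unions are disjoint for different $i$. So the two layers are not apart in that order, and 1.3 applies.]

Let $e_j$ be the edge of $H_t$ to which the $j$-th cell edges project.

$(*)_2$ If $\mathbf a_j$ and $\mathbf a_{j'}$ are linked, then $e_j$ and $e_{j'}$ share a vertex.

[Why? Layers lying in different intervals of an order are apart in that order.]

By $(*)_1$ there is a shortest chain of linked layers from $\mathbf a_1$ to $\mathbf a_k$. The edge $e_1$ contains $v$, and $e_k$ contains a vertex at distance at least $r$ from $v$. By $(*)_2$ the chain has at least $r$ layers. Being shortest, it has no links between non-consecutive layers. Its first $r$ layers form an $(m,r)$-path, contrary to 4.1.

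The size of the family needed for this argument depends only on $m$, $r$ and $\Delta$. $\square_{4.4}$

**4.5 Claim.** *There are constants $C$ and $\varepsilon>0$ such that, for every $t$ and $v\in H_t$, at most $Cn^{1-\varepsilon}$ disjoint paths in $H_0$ leave $v$.*

*Proof.* For real $L>0$, let $F_t(L)$ be the largest number of disjoint paths in $H_0$, each with at most $L$ vertices, that leave one vertex of $H_t$. Choose, in this order,
$$A=A_0(2r+1)(\Delta+1)^{2r},\qquad \ell=\lceil14\log_2(2A)\rceil,\qquad B=2^\ell(\Delta+1)^r,$$
and then $q\ge1$ with $B2^{-q}\le A$. We first show that, for $t\ge\ell$,
$$F_t(L)\le A\,F_{t-\ell}(L)+B\,F_{t-\ell}(L/2).\tag{$*$}$$

Put $s=t-\ell$, and take a family of disjoint paths leaving $v\in H_t$, each with at most $L$ vertices. Truncate each path when its projection first reaches distance $r$ from $v$. For a path $P$ in the family, let $u,u'\in H_s$ be the projections of its first and last vertices.

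*Case 1: the distance from $u$ to $u'$ is at most $2r$.*

Take a maximal disjoint family of paths in $H_s$ that leave $v$ and have at most $2r+1$ vertices. By 4.4, their union $X$ has at most $A_0(2r+1)$ vertices. A shortest path from $u$ to $u'$ meets $X$, by maximality. So $u$ is within distance $2r$ of $X$, which leaves at most $A$ possibilities for $u$.

Since projections do not increase distances, $P$ leaves $u$. Hence at most $A\,F_s(L)$ paths fall under this case.

*Case 2: the distance from $u$ to $u'$ exceeds $2r$.*

Follow $P$ from each end until its projection to $H_s$ first reaches distance $r$ from the projection of that end. The two subpaths are disjoint, because their projections lie in disjoint balls. One of them has at most $L/2$ vertices, and it leaves $u$ or $u'$.

Both $u$ and $u'$ project into the ball of radius $r$ about $v$. So there are at most $B$ possibilities for the vertex being left. Hence at most $B\,F_s(L/2)$ paths fall under this case. This proves $(*)$.

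We have $F_t(L)=0$ for $L<1$, and $F_t(L)\le2^\ell$ for $t<\ell$. Induction on $t$, using $(*)$ and $B2^{-q}\le A$, gives
$$F_t(L)\le2^\ell(2A)^{t/\ell}L^q\le2^\ell n^{1/2}L^q.$$
The second inequality uses 4.3(d) and the choice of $\ell$.

Now suppose $K\geq1$ disjoint paths leave $v$. As $H_0$ has $2n$ vertices, at least half of them have at most $4n/K$ vertices. Thus
$$K/2\le2^\ell n^{1/2}(4n/K)^q.$$
So $K\le Cn^{1-\varepsilon}$ with $\varepsilon=1/(2q+2)$. $\square_{4.5}$

**4.6 Theorem.** *If a permutation class $\mathcal C$ lacks the long path property, then for some $\varepsilon>0$ its members of length $n$ have tree-width $O(n^{1-\varepsilon})$.*

*Proof.* Contracting the cell edges of $H_0$ gives the incidence graph of $\pi$. So it suffices to bound the size $w$ of a set $W\subseteq H_0$ as in 4.2(2).

Put $\theta=\frac12(\Delta+1)^{-r}$. We may assume $\theta w\ge1$. The *weight* of a vertex of $H_t$ is the number of elements of $W$ projecting to it.

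Take the largest $t$ for which all weights in $H_t$ are at most $\theta w$. Such a $t$ exists, and $t<T$, by 4.3(a). Some vertex of $H_{t+1}$ has weight above $\theta w$. So, by 4.3(b), some $v\in H_t$ has weight above $\theta w/2$.

The ball of radius $r$ about $v$ has total weight at most $w/2$. By the property of $W$, at least $\theta w/2$ disjoint paths run from vertices projecting to $v$ to vertices projecting outside this ball. These paths leave $v$. By 4.5, $w\le2Cn^{1-\varepsilon}/\theta$. $\square_{4.6}$

**4.7 Conclusion.** *Define the tree-width exponent of a class as the infimum of those $\alpha\ge0$ for which its members have tree-width $O(n^\alpha)$. Among classes without the long path property, the supremum of the exponents is $1$, and it is not attained.*

*Proof.* By 3.4 and 4.6. $\square_{4.7}$

## §5 Concluding remarks

**5.1 Discussion.** Theorem 2.5 shows that the second use of well-quasi-ordering in [DMT] cannot be dropped. It also shows that any list of induced obstructions to bounded clique-width must go beyond patterns. Conclusion 1.7 explains why. Each connected indiscernible family concentrates at one place, and at most $2^d$ dyadic cubes of a given scale meet there. The large width comes from the way different scales fit together, which no single such family detects.

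**5.2 Question.** We have proved the upper bound only for permutations. Does every pattern-free class of graphs have rank-width $O(n^{1-\varepsilon})$ for some $\varepsilon>0$? By 2.5, no fixed $\varepsilon$ can serve for all such classes.
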